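\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\Mkk}{M_{\rm KK}}
\newcommand{\Tt}{\tilde T}
\newcommand{\hm}{\hat\mu}
\newcommand{\DeB}{\overline{\rm D8}}

\begin{document}
\begin{frontmatter}

\title{On the Baryonic and Off-Diagonal Susceptibilities in a Holographic Model of QCD beyond the Probe Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the strong coupling pressure of the Sakai-Sugimoto model in its hot QGP phase at order $N_f^2N_c^0$, keeping the flavor branes localized. This gives a formula for the first backreaction correction to the baryonic susceptibilities of every order. It also gives the leading off-diagonal susceptibilities through fourth order, which vanish in the probe limit. In particular $\chi_{11}^{ud}=(\lambda T/9\pi T_c)^3(\pi T/T_c+c)$, with $0.58<c<0.68$ at all $T\ge T_c$. Smearing the branes would give the opposite sign. We identify the reason and discuss the lessons for QCD.
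\end{abstract}

\begin{keyword}
Holographic QCD \sep Baryonic Susceptibilities \sep Flavor Backreaction
\end{keyword}
\end{frontmatter}

\section{Introduction}

Gauge/gravity duality \cite{Maldacena,Witten} turns questions about strongly coupled gauge theories into problems of classical gravity, and it has long served as a guide to the quark-gluon plasma (QGP). Quarks enter the duality through flavor branes. Most of what is known about them comes from the probe limit, in which the branes feel the geometry but do not disturb it.

A good test of such a description is its response to quark chemical potentials. In the Sakai-Sugimoto (SS) model \cite{SS}, whose thermodynamics was developed in \cite{ASY,BLL}, Kim and Liao \cite{KL} calculated the baryonic susceptibilities $d_n$ through $n=10$ in the probe limit. Their analysis was extended in \cite{ShiLiao}. They also singled out the off-diagonal flavor susceptibilities as a sharper test, and left these open. In the probe limit different flavors do not interact, so the off-diagonal susceptibilities vanish. They also vanish at zero density in recent phenomenological models with a flavor-diagonal action \cite{Jokela}.

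Three earlier works come closest to what is needed. Casalderrey-Solana and Mateos \cite{CM} studied the off-diagonal susceptibility in the D3/D7 model as a loop effect of worldvolume fields, and found a term independent of $N_c$ and of the 't~Hooft coupling $\lambda$. Burrington, Kaplunovsky and Sonnenschein \cite{BKS} studied the linear backreaction of localized D8 branes on the SS vacuum. Bigazzi and Cotrone \cite{BC} obtained the backreacted plasma at first order in $N_f/N_c$ and small density, after smearing the branes over the compact direction.

In this paper we calculate the $N_f^2$ term in the pressure of the original model, with localized branes. It comes from the exchange of supergravity fields between the branes. We reduce it to five one-dimensional operators, whose spectra are the known glueball towers \cite{CoMy,BMT}, plus one term in closed form. That term describes instantons which carry quark number between the D8 and $\DeB$ branes. It dominates the second order susceptibility at high temperature and is absent for smeared branes. To our knowledge these results are new.

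Sections 2 and 3 review the susceptibilities and the model. We derive the grand potential in Section 4 and extract the susceptibilities in Section 5. Section 6 contains a summary and the lessons for QCD. The bounds on the numerical constants are proved in the appendix.

\section{Brief Review of Flavor Susceptibilities in QCD}

\subsection{Definition and Example}

We give each of $N_f$ massless flavors a chemical potential $\mu_i$. With $\mu$ denoting a common value of all the $\mu_i$, we define
\begin{equation}
d_n=\frac{\partial^n(P/T^4)}{\partial(\mu/T)^n}\bigg|_0\ ,\qquad
\chi^{ud}_{mn}=\frac{\partial^{m+n}(P/T^4)}{\partial(\mu_u/T)^m\,\partial(\mu_d/T)^n}\bigg|_0\ .
\end{equation}
At large $N_c$ the pressure is organized by the number of quark loops,
\begin{equation}\label{loops}
P=P_0+\sum_iP_1(\mu_i)+\frac12\sum_{i,j}P_2(\mu_i,\mu_j)+\dots\ ,
\end{equation}
with $P_k\sim N_c^{2-k}$. The probe limit gives $P_1$. The function $P_2$ gives the $N_f^2$ term in $d_n$ and the leading term in $\chi^{ud}_{mn}$ for $m,n\ge1$.

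As an example, a dilute gas of particles with flavor numbers $(n_u,n_d)$ contributes to $\chi_{11}^{ud}$ in proportion to $n_un_d$. Charged pions thus contribute negatively, and objects containing both a $u$ and a $d$ quark contribute positively. For this reason off-diagonal susceptibilities are used to diagnose the charge carriers \cite{Koch}.

\subsection{The Off-Diagonal Susceptibility in QCD}

Lattice QCD finds that $\chi_{11}^{ud}$ is negative and shrinks rapidly above $T_c$ \cite{Allton}. In perturbation theory it is also negative, and begins at order $g^6\ln(1/g)$ \cite{BIR}. We compare with these two facts in Section 6.

\section{Brief Review of the Sakai-Sugimoto Model in the QGP Phase}

\subsection{Background and parameters}

Above $T_c=\Mkk/2\pi$ the background is \cite{Witten,ASY}
\begin{equation}
ds^2=\Big(\frac UR\Big)^{\frac32}(-f\,dt^2+d\vec X^2+dX_4^2)+\Big(\frac RU\Big)^{\frac32}\Big(\frac{dU^2}{f}+U^2d\Omega_4^2\Big),
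\end{equation}
with $f=1-U_T^3/U^3$ and $e^\phi=g_s(U/R)^{3/4}$. The flux $F_4$ is $3R^3/g_s$ times the volume form of the unit $S^4$, whose volume is $\Omega_4=8\pi^2/3$. The coordinate $X_4$ has period $2\pi/\Mkk$. In the conventions of \cite{KL},
\begin{equation}
R^3=\pi g_sN_cl_s^3=\frac{\lambda l_s^2}{2\Mkk}\ ,\qquad m_T\equiv\Big(\frac{U_T}{R^3}\Big)^{\frac12}=\frac{4\pi T}{3}\ .
\end{equation}
We use the dimensionless variables
\begin{equation}
u=\frac U{U_T}\ ,\quad x=m_TX_4\ ,\quad \Tt=\frac T{T_c}\ ,\quad b=\frac{\pi\Tt}3\ ,\quad \eta=\frac{2\lambda\Tt}9\ .
\end{equation}
Then $x$ has period $4b$, and $b\ge\pi/3$. The antipodal D8 and $\DeB$ stacks are walls at $x=0$ and $x=2b$ which extend to the horizon $u=1$.

With $2\kappa^2=(2\pi)^7l_s^8$, the bulk action is proportional to $G$ and the action of one brane to $G\epsilon$, where
\begin{equation}
G=\frac{\Omega_4U_T^3}{2\kappa^2g_s^2m_T}\ ,\qquad \epsilon=\frac{g_sU_T}{2\pi l_s}=\frac{\lambda^2\Tt^2}{18\pi^2N_c}\ .
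\end{equation}
In field theory terms,
\begin{equation}\label{norm}
G\epsilon=\frac{N_c\eta^3}{9\pi}\,T^4\ ,\qquad G\epsilon^2=\frac{\eta^5}{8\pi^3}\,T^4\ .
\end{equation}

\subsection{The DBI action}

Flavor $i$ has the same gauge potential $a_i(u)=2\pi l_s^2A_t^{(i)}/U_T$ on both walls. It obeys $a_i(1)=0$ and $a_i(\infty)=\hm_i\equiv\mu_i/(\eta T)$. The pressure is the on-shell Lagrangian per unit three-volume, and each brane contributes $-G\epsilon\int du\,u^{5/2}(1-a_i'^2)^{1/2}$. The solution is \cite{BLL,KL}
\begin{equation}\label{probe}
a_i'=\frac{\rho_i}{E_i}\ ,\qquad E_i=\sqrt{u^5+\rho_i^2}\ ,\qquad \hm_i=\int_1^\infty du\,\frac{\rho_i}{E_i}\ .
\end{equation}
Hence $P_1=2G\epsilon\,p(\hm)$, with
\begin{equation}\label{rho}
p'(\hm)=\rho=\frac32\hm+\frac{81}{208}\hm^3+\dots\ .
\end{equation}
This reproduces the $d_n$ of \cite{KL}. We shall also need $\Pi_i=u^5/E_i$, which obeys $uE_i'=\frac52\Pi_i$.

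\subsection{Closed string fields}

The branes source massive IIA supergravity. The part of the action that matters at our order is
\begin{align}\label{action}
S={}&\frac1{2\kappa^2}\int\!\sqrt{-g}\,\Big[e^{-2\phi}\Big({\cal R}+4(\partial\phi)^2-\tfrac12|dB|^2\Big)-\tfrac12\!\sum_{k=0,2,4}\!|F_k|^2\Big]\nonumber\\
&-\frac1{4\kappa^2}\int B\wedge F_4\wedge F_4+S_{\rm DBI}\ .
\end{align}
The Wess-Zumino couplings \cite{GHT} are contained in the field strengths
\begin{equation}\label{F2}
F_0=\frac{N_f\Theta}{2\pi l_s}\ ,\qquad F_2=dC_1+F_0B+l_s\Theta\,{\rm tr}F\ ,
\end{equation}
where $\Theta=\frac12$ for $0<x<2b$ and $\Theta=-\frac12$ on the other half of the circle. The resulting source in the Bianchi identity of $F_2$ is the one that generates the $\eta'$ mass in \cite{SS}. The term $F_0B$ is of higher order. The energy of $F_0$ does not depend on the $\mu_i$ at our order.

The closed string fields are perturbed at order $\epsilon$. Since (\ref{probe}) is a stationary point, the resulting shift of the brane fields affects the pressure only at order $G\epsilon^3$. To obtain $P_2$ we therefore freeze the brane fields at (\ref{probe}), and extremize the quadratic bulk action together with its linear sources. The expansion requires $N_f\epsilon\, b\ll1$.

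This gives $P_2$ as $\eta^5T^4$ times a function of $\hm_i$ and $\hm_j$. The usual power counting shows what is left out. String scale modes give local worldvolume terms, which are smaller by at least $\lambda^{-1/2}$. Loops of massless worldvolume fields, as in \cite{CM}, leave a finite part of order $\lambda^0$ which depends on $(\mu_i-\mu_j)/T$. Each derivative in a flavor non-singlet direction costs a factor $1/\eta$ in our term and nothing in that loop. Our term is thus the leading one for any number of baryonic derivatives combined with at most four non-singlet ones. This covers every $d_n$, and $\chi^{ud}_{mn}$ with $m+n\le4$. We make no claim about higher $\chi^{ud}_{mn}$.

\section{Grand Potential in the QGP Phase at Order $N_f^2$}

The sources are static and invariant under $SO(3)\times SO(5)$. The fields they excite split into three sectors which decouple at quadratic order \cite{BMT}: $C_1$, the pair $(B,C_3)$, and the metric with the dilaton. We treat them in turn. Each radial operator below acts on normalizable functions that are regular at the horizon.

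\subsection{The Ramond-Ramond one-form}

Put $C_t=U_T\,v(u,x)/2\pi l_s$ and ${\cal A}=\sum_ia_i$. From (\ref{action}) and (\ref{F2}),
\begin{equation}\label{PC0}
P_C=\frac{G\epsilon^2}2\int du\,dx\,\Big[u^4(\partial_uv+\Theta{\cal A}')^2+\frac uf(\partial_xv)^2\Big].
\end{equation}
Regularity requires $v=0$ at $u=1$. The boundary value of $v$ is a source for the instanton density of the five-dimensional gauge theory, and we set it to zero. By symmetry this is also the state with no net instanton number.

Define
\begin{equation}
g_i=\hm_if-a_i\ ,\qquad g=\sum_ig_i\ ,\qquad \zeta=v-\Theta g\ ,
\end{equation}
so that $v+\Theta{\cal A}=\Theta{\cal A}(\infty)f+\zeta$. The function $\zeta$ vanishes at $u=1$ and at $u=\infty$. Since $u^4f'=3$, the cross term in (\ref{PC0}) is proportional to $\int du\,\partial_u\zeta=0$. The square of the first term gives $3{\cal A}(\infty)^2\int dx\,\Theta^2=3b\,{\cal A}(\infty)^2$.

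Between the walls $\partial_x^2\zeta=H_C\zeta$, where
\begin{equation}
H_C=-\frac fu\,\partial_uu^4\partial_u\ ,\qquad \langle\alpha,\beta\rangle_C=\int_1^\infty\frac{u\,du}{f}\,\alpha\beta\ .
\end{equation}
The field $v$ is continuous and odd about each wall, so it vanishes there. For $0<x<2b$ the solution is therefore
\begin{equation}
\zeta=-\frac12\,\frac{\cosh[(x-b)\sqrt{H_C}]}{\cosh(b\sqrt{H_C})}\,g\ ,
\end{equation}
and it has the opposite sign on the other half of the circle. Inserting it in (\ref{PC0}) we get
\begin{equation}\label{PC}
P_C=\frac{G\epsilon^2}2\Big[3b\Big(\sum_i\hm_i\Big)^2+\big\langle g,\sqrt{H_C}\tanh(b\sqrt{H_C})\,g\big\rangle_C\Big].
\end{equation}

The first term has a simple meaning. An instanton is a D0 brane, and a D0 brane that crosses a D8 brane creates a string \cite{BDG,DFK}. Between the walls an instanton thus carries $\Theta$ units of every flavor, and feels the chemical potential $\Theta\sum_i\mu_i$.

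\subsection{The two-form and the three-form}

Put $B_{tU}=\epsilon\beta_u$, $B_{t4}=\epsilon U_Tm_T\beta_x$ and $C_{123}=\epsilon g_s^{-1}(U_T/R)^{3/2}\gamma$. The DBI action depends on $B_{tU}$ through $a_i'+B_{tU}$, so $\beta_u$ couples to $Q=\sum_i\rho_i$. With $h=\partial_x\beta_u-\partial_u\beta_x$ and $\Delta=\delta(x)+\delta(x-2b)$, we have
\begin{align}\label{PB0}
P_B=G\epsilon^2\!\int du\,dx\,\Big[&\frac u2h^2-\frac{uf}2(\partial_u\gamma)^2-\frac{(\partial_x\gamma)^2}{2u^2}\nonumber\\
&+3(\beta_u\partial_x\gamma-\beta_x\partial_u\gamma)+Q\Delta\,\beta_u\Big].
\end{align}
The signs of the last two terms depend on orientation conventions and drop out of the result. In terms of $\psi=uh/3$, the equations for $\beta_x$ and $\beta_u$ are
\begin{equation}\label{gauss}
\partial_u\psi=\partial_u\gamma\ ,\qquad \partial_x\psi=\partial_x\gamma+\tfrac13Q\Delta\ .
\end{equation}
Thus $\psi$ jumps by $Q/3$ at each wall. The field $\gamma$ winds around the circle, which is the flux of the baryon vertices behind the horizon.

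The equation for $\gamma$ makes $\partial_x\gamma$ continuous. Between the walls it reads $\partial_x^2\psi=H_B\psi$, where
\begin{equation}
H_B=-u^2\partial_u\,uf\,\partial_u+9u\ ,\qquad\langle\alpha,\beta\rangle_B=\int_1^\infty\frac{du}{u^2}\,\alpha\beta\ .
\end{equation}
The solution has period $2b$, and for $0<x<2b$ it is
\begin{equation}
\psi=\frac Q6\,\frac{\sinh[(b-x)\sqrt{H_B}]}{\sinh(b\sqrt{H_B})}\,1\ .
\end{equation}
Here $1$ is the constant function, which has unit norm. By (\ref{gauss}) the terms in (\ref{PB0}) that are linear in $\beta$ integrate to $-\int uh^2$. So $P_B$ is minus the field energy,
\begin{equation}\label{PB}
P_B=-\frac{G\epsilon^2}2\,\frac{Q^2}9\,{\cal B}\ ,\qquad {\cal B}=\big\langle1,\sqrt{H_B}\coth(b\sqrt{H_B})\,1\big\rangle_B\ .
\end{equation}

\subsection{The metric and the dilaton}

This sector is simplest in terms of the eleven-dimensional metric. Let the scale factors along $t$, $u$, $\vec X$, $x_{11}$ and $S^4$ be multiplied by $e^{\alpha_t}$, $e^{\alpha_u}$, $e^{\alpha_s}$, $e^{\alpha_{11}}$ and $e^{\alpha_\Omega}$. The string metric is $e^{\alpha_{11}}$ times the corresponding ten-dimensional block, and $\delta\phi=\frac32\alpha_{11}$. The Lagrangian of one brane becomes
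\begin{equation}
-G\epsilon\int du\,u^{5/2}e^{2\alpha_{11}+3\alpha_s+4\alpha_\Omega}\sqrt{e^{2(\alpha_{11}+\alpha_t+\alpha_u)}-a'^2}\ ,
\end{equation}
whose linear part is
\begin{equation}\label{source}
-G\epsilon\int du\,\big[E(\alpha_{11}+\alpha_t+\alpha_u)+\Pi(2\alpha_{11}+3\alpha_s+4\alpha_\Omega)\big].
\end{equation}

Regard $x$ as Euclidean time. The source (\ref{source}) does not couple to the lapse or the shift, so it leaves the constraints unchanged. It is invariant under radial reparametrizations of the slice because $uE'=\frac52\Pi$. It is invariant under displacements of the slice because the background slice has no extrinsic curvature. It is therefore a linear function of the physical normal modes, and there is no additional contact term.

These modes are the glueball modes of \cite{CoMy,BMT}, with $t$ and $X_4$ interchanged. Three towers have the symmetries of the source: the tensor $T_4$, the exotic scalar $S_4$, and the $S^4$ volume mode $L_4$. Each is described by a field $\varphi(u,x)$ with Lagrangian
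\begin{equation}
-GZ_X\int dx\,\big[\langle\partial_x\varphi,\partial_x\varphi\rangle+\langle\varphi,H_X\varphi\rangle\big],
\end{equation}
where
\begin{equation}
H_X=-\frac1u\,\partial_uu^4f\,\partial_u+V_X\ ,\qquad \langle\alpha,\beta\rangle=\int_1^\infty u\,du\,\alpha\beta\ .
\end{equation}
With $q=(5u^3+2)/(5u^3-2)$ the data are as follows.
\begin{center}\small
\begin{tabular}{c|c|c|c|c}
$X$&$(\alpha_t,\alpha_u,\alpha_s,\alpha_{11},\alpha_\Omega)/\varphi$&$Z_X$&$V_X$&$J_X$\\\hline
$T$&$(0,\,0,\,-1,\,3,\,0)$&$12$&$0$&$3(E+\Pi)$\\[2pt]
$S$&$(-4,\,3-3q,\,1,\,1,\,0)$&$20$&$-108u/(5u^3-2)^2$&$5\Pi-3qE$\\[2pt]
$L$&$(-\frac45,-\frac45,-\frac45,-\frac45,\,1)$&$\frac{36}5$&$18u$&$-\frac{12}5E$
\end{tabular}
\end{center}
The rows $T$ and $S$ are Eqs.~(2.18)--(2.21) and (2.11)--(2.15) of \cite{BPR}, with $u=r^2/r_{\rm KK}^2$, $H_D=-2\varphi$ and $H_E=8\varphi$. Components with an $x$ index do not pull back to the walls and are omitted. The row $L$ is the usual reduction on $S^4$ to the seven-dimensional Einstein frame, with $Z_L=4+4^2/5$ and conformal dimension 12. The last column follows by writing (\ref{source}) as $-G\epsilon\int du\,J_X\varphi$.

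The total source $J_X=\sum_iJ_{X,i}$ repeats with period $2b$. On a wall the field is therefore $\varphi=-(\epsilon/4Z_X)\,\Gamma(H_X)(J_X/u)$, where
\begin{equation}\label{Gamma}
\Gamma(H)=\frac{\coth(b\sqrt H)}{\sqrt H}=\frac1b\sum_{k\in\pi\mathbb Z/b}\frac1{H+k^2}\ .
\end{equation}
All three $H_X$ are bounded below by a positive number (see the appendix). The on-shell Lagrangian is half the source term, so the two walls together give
\begin{equation}\label{PX}
P_X=\frac{G\epsilon^2}{4Z_X}\Big\langle\frac{J_X}u,\Gamma(H_X)\frac{J_X}u\Big\rangle\ .
\end{equation}

\subsection{Grand potential}

Adding (\ref{PC}), (\ref{PB}) and (\ref{PX}), we find $P_2=G\epsilon^2\,w(\hm_i,\hm_j)$ with
\begin{align}\label{main}
w(\hm_i,\hm_j)={}&\pi\Tt\,\hm_i\hm_j+\big\langle g_i,\sqrt{H_C}\tanh(b\sqrt{H_C})\,g_j\big\rangle_C-\frac{\cal B}9\,\rho_i\rho_j\nonumber\\
&+\sum_{X=T,S,L}\frac1{2Z_X}\Big\langle\frac{J_{X,i}}u,\Gamma(H_X)\frac{J_{X,j}}u\Big\rangle\ .
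\end{align}
This is the main result. The first line is odd in each chemical potential and the second is even.

The first line is finite, as the bounds in the appendix show for the slowest falloff, $g_i\sim u^{-3/2}$. In the second line write $J_{X,i}=J_X^0+\delta J_{X,i}$, where $J_X^0$ is the value at zero density. The function $\delta J_X/u=O(u^{-7/2})$ is normalizable, so the term with two factors of $\delta J$ is finite. The term with two factors of $J^0$ is independent of the $\mu_i$, and we drop it.

There remains the cross term $w_0(\hm_i)+w_0(\hm_j)$, where
\begin{equation}\label{w0}
w_0(\hm)=\sum_X\frac1{2Z_X}\int_1^{u_\Lambda}du\,J_X^0\;\Gamma(H_X)\frac{\delta J_X}u\ .
\end{equation}
To see how it depends on the cutoff, put $z=u^{-1/2}$. Near the boundary $H_T$ and $H_S$ reduce to $-\frac14z^5\partial_zz^{-5}\partial_z$. For large $k$, the resolvent in (\ref{Gamma}) then maps the leading source $z^7$ to $z^7k^{-2}\Phi(kz)$. Here $\Phi(y)={\rm const}/y+O(y)$ at small $y$, and $\Phi$ is bounded at large $y$. The sum over $k$ gives $Cu^{-3}+O(u^{-4}\ln u)$. For $X=L$ the result is $O(u^{-4})$.

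Since $J_X^0\sim u^{5/2}$, the integral (\ref{w0}) has a single power divergence, proportional to $C\,u_\Lambda^{1/2}$, and no logarithm. The coefficient $C$ is the induced boundary stress tensor at the wall, so a local counterterm on the wall removes the divergence. We define $w_0$ by dropping this term. A finite change of the counterterm shifts $w_0$ by $O(1/\Tt)$. It has no effect on the off-diagonal susceptibilities, since $w_0$ depends on only one flavor.

\subsection{A check}

The relative normalization of all five towers can be tested at short distance. Displace the D8 brane of flavor $j$ by a small amount $x$. For one such pair of branes, each kernel in (\ref{main}) becomes half of its $b\to\infty$ value times $e^{-|x|\sqrt H}$. The overlap $\int\Theta_i\Theta_j$ decreases by $|x|/2$. Including the contribution $-\int u^4\Theta_i\Theta_j$ of $F_0$, the term in $w$ linear in $|x|$ is
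\begin{equation}\label{kink}
-\frac{|x|}2\int du\,\Big[u^4a_i'a_j'-\frac{\rho_i\rho_j}u-u^4+\sum_X\frac{J_{X,i}J_{X,j}}{2Z_Xu}\Big].
\end{equation}
From $uE'=\frac52\Pi$ and $uq'=-\frac32(q^2-1)$ we obtain
\begin{align}\label{sumrule}
\frac{J_{S,i}J_{S,j}}{20u}={}&\frac1u\Big[\frac9{20}E_iE_j+\frac54\Pi_i\Pi_j-\frac74(E_i\Pi_j+\Pi_iE_j)\Big]\nonumber\\
&+\frac d{du}\Big[\frac{7-3q}{10}E_iE_j\Big],
\end{align}
and $7-3q$ vanishes at the horizon. Now put $a_i'=\tanh\theta_i$, so that $(E_i,\rho_i,\Pi_i)=u^{5/2}(\cosh\theta_i,\sinh\theta_i,1/\cosh\theta_i)$. Up to the total derivative, the bracket in (\ref{kink}) becomes
\begin{equation}
u^4\,\frac{[\cosh(\theta_i-\theta_j)-1]^2}{2\cosh\theta_i\cosh\theta_j}\ .
\end{equation}
This is the flat space force law for parallel branes with electric fields, the T-dual of the $v^4$ force \cite{Bachas}. It vanishes for equal fields, as local supersymmetry requires.

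\section{Baryonic and Off-Diagonal Susceptibilities in the QGP Phase}

Let $w_{mn}$ denote the derivatives of $w$ at the origin. From (\ref{loops}) and (\ref{norm}), for every even $n\ge2$,
\begin{equation}\label{dn}
d_n=\frac{2N_cN_f}{9\pi}\,\eta^{3-n}p^{(n)}(0)+\frac{N_f^2}{16\pi^3}\,\eta^{5-n}\sum_{m=0}^n\binom nm w_{m,n-m}\ .
\end{equation}
The first term is the result of \cite{KL}, and the second is the backreaction correction. For the off-diagonal susceptibilities,
\begin{equation}
\chi^{ud}_{mn}=\frac{\eta^{5-m-n}}{8\pi^3}\,w_{mn}\qquad(m,n\ge1,\quad m+n\le4).
\end{equation}

We now evaluate the latter. Expanding (\ref{probe}) and using (\ref{rho}) gives
\begin{equation}
g_i=\hm_i\,g_{(1)}+\frac{27}{104}\hm_i^3\,(g_{(1)}+g_{(3)})+\dots\ ,
\end{equation}
with $g_{(1)}=u^{-3/2}-u^{-3}$ and $g_{(3)}=u^{-3}-u^{-13/2}$. At order $\hm^2$ we have $\delta E=-\delta\Pi=\frac98\hm^2u^{-5/2}$, so the tensor tower does not contribute to $w_{22}$. Writing $\Lambda=\sqrt{H_C}\tanh(b\sqrt{H_C})$, we find
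\begin{align}
w_{11}&=\pi\Tt+c\ ,\qquad c=\langle g_{(1)},\Lambda g_{(1)}\rangle_C-\tfrac14{\cal B}\ ,\\
w_{31}&=\tfrac{81}{52}\big[c+\langle g_{(3)},\Lambda g_{(1)}\rangle_C\big]\ ,\label{w31}\\
w_{22}&=\tfrac{81}{16}\big[\tfrac25\langle s_L,\Gamma(H_L)s_L\rangle+\tfrac1{40}\langle s_S,\Gamma(H_S)s_S\rangle\big]\ ,\label{w22}
\end{align}
where $s_L=u^{-7/2}$ and $s_S=u^{-7/2}(5+3q)$. The appendix bounds these quantities for all $\Tt\ge1$. The results are
\begin{align}
\chi_{11}^{ud}&=\Big(\frac{\lambda\Tt}{9\pi}\Big)^3\big(\pi\Tt+c\big)\ ,& &0.58<c<0.68\ ,\label{chi11}\\
\chi_{31}^{ud}&=\frac{\lambda\Tt}{36\pi^3}\,w_{31}\ ,& &1.37<w_{31}<1.84\ ,\label{chi31}
\end{align}
and $\chi_{22}^{ud}=\lambda\Tt\,w_{22}/36\pi^3$ with
\begin{equation}\label{chi22}
0.075+1.85\coth(1.49\,\Tt)<w_{22}<0.078+1.95\coth(1.41\,\Tt)\ .
\end{equation}

Several patterns follow. (\textbf{a}) All three susceptibilities are positive throughout the QGP phase. (\textbf{b}) They grow with the coupling, so they dominate a $\lambda$-independent loop term of the kind found in \cite{CM}. (\textbf{c}) The bounds fix $\chi_{11}^{ud}$ to better than $1.5\%$ at every temperature. (\textbf{d}) About $96\%$ of $\chi_{22}^{ud}$ comes from the exotic scalar tower. Two limits are instructive.

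\medskip\noindent\textbf{(i) High Temperature Limit:} Apart from its first term, (\ref{main}) depends on $\Tt$ at fixed $\hm_i$ only through the hyperbolic functions. Since the operators have a gap, every $w_{mn}$ other than $w_{11}$ tends to a constant. For $\Tt\gg1$ and $N_f\epsilon b\ll1$ we thus obtain
\begin{equation}\label{d2}
d_2=\frac{2N_cN_f\lambda\Tt}{27\pi}\Big[1+\frac{N_f}{N_c}\,\frac{\lambda^2\Tt^3}{54\pi}\big(1+O(1/\Tt)\big)\Big].
\end{equation}
The leading correction does not depend on the counterterm in (\ref{w0}). For $n\ge4$ the correction to $d_n$, relative to $N_cN_f\eta^{3-n}$, is only of order $N_f\epsilon$, one power of $\Tt$ lower.

\medskip\noindent\textbf{(ii) Smeared Limit:} Suppose that both stacks are spread uniformly over the circle, as in \cite{BC}. Their sources for $F_2$ cancel, so $P_C=0$. In (\ref{gauss}) we replace $\Delta$ by $1/2b$, and the solution is $\psi=0$, $\partial_x\gamma=-Q/6b$. This replaces ${\cal B}$ by $1/b$, and gives
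\begin{equation}\label{smear}
w_{11}^{\rm smeared}=-\frac3{4\pi\Tt}\ .
\end{equation}
At $T_c$ this is $-0.24$, while the localized value lies between $3.72$ and $3.83$. Smearing thus changes the sign, the size and the temperature dependence of $\chi_{11}^{ud}$.

\section{Summary and Discussions}

We have obtained the $N_f^2$ term in the pressure of the SS plasma with localized flavor branes, Eq.~(\ref{main}). It extends the probe susceptibilities of \cite{KL} by one order in $N_f/N_c$, Eq.~(\ref{dn}), and determines the off-diagonal ones through fourth order, Eqs.~(\ref{chi11})--(\ref{chi22}). The flavor-diagonal constants $w_{n0}$ in (\ref{dn}) are given by (\ref{w0}). They depend on one counterterm, and we have not evaluated them numerically. We have not treated the cold dense phase.

The first lesson concerns the probe limit itself. The ratio of $\chi_{11}^{ud}$ to the probe susceptibility of one flavor is $\frac13\epsilon(\pi\Tt+c)$. For the customary values $\lambda\approx17$ and $N_c=3$ this is about $0.7$ at $T_c$, and it grows quickly with $T$. For these parameters the expansion is not under control, so numerical agreement between the probe $d_2$ and lattice data should be read with caution.

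The second lesson concerns the charge carriers. The plasma has no stable mesons or baryons, yet its flavors are correlated. This supports the warning of \cite{CM} that off-diagonal susceptibilities need not signal bound states. Here the largest part of $\chi_{11}^{ud}$ is carried by instantons, which hold equal amounts of every flavor and so contribute positively.

Finally, the sign of $\chi_{11}^{ud}$ is opposite to that in QCD. The instanton term is proportional to the length of the $X_4$ circle, so it is a five-dimensional effect. This is in line with the argument of \cite{MM} that the black D4 phase is not continuously connected to the four-dimensional deconfined phase. The two-form exchange (\ref{PB}) has the QCD sign. Since it needs only a baryon vertex coupling, it may be a useful ingredient for models such as \cite{Jokela} which at present have no off-diagonal susceptibility.

\appendix

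\section{Bounds on the Coefficients}

Each operator $H$ has a quadratic form whose derivative term is $\int du\,K\alpha'^2$. Here $K=u^4$ for $H_C$, $K=uf$ for $H_B$, and $K=u^4f$ for the $H_X$. Suppose $H\phi=V\phi$ for a function $\phi$ that is regular at the horizon and positive for $u>1$. Integration by parts gives
\begin{equation}
\langle\phi\xi,(H-V)\phi\xi\rangle=\int du\,K\phi^2\xi'^2\ge0\ .
\end{equation}
Hence $H\ge V$. For $V\ge0$ this implies $\sqrt H\ge\sqrt V$, since the square root is operator monotone.

Moreover, $\langle\phi,\sqrt H\phi\rangle$ is the minimum of $\int_0^\infty dx\,(\|\partial_x\alpha\|^2+\langle\alpha,H\alpha\rangle)$ over all $\alpha$ equal to $\phi$ at $x=0$. The trial function $\alpha=\phi\,e^{-x\sqrt V}$ then yields
\begin{equation}\label{lemma}
0\le\big\langle\phi,(\sqrt H-\sqrt V)\phi\big\rangle\le\int_1^\infty du\,\frac{K\phi^2V'^2}{16V^{5/2}}\ .
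\end{equation}

\medskip\noindent\textbf{The constant ${\cal B}$.} Take $\phi=1$ and $V=9u$. Then $\langle1,\sqrt V\,1\rangle_B=6$, and the right side of (\ref{lemma}) is $\frac1{48}\int du\,fu^{-3/2}=\frac1{28}$. Since $H_B\ge9$ and $b\ge\pi/3$, the factor $\coth$ adds at most $6/(e^{2\pi}-1)<0.0113$. Therefore $6\le{\cal B}<6.048$.

\medskip\noindent\textbf{The constant $c$.} Take $\phi=g_{(1)}$, for which $V=\frac94(u+u^{-1/2})\ge\frac92$. With $y=u^{-1/2}$,
\begin{align}
\|g_{(1)}\|^2&=2\int_0^1dy\,\frac{y(1-y^3)}{1+y^3}=\frac{4\pi}{3\sqrt3}-\frac43\ln2-1<\frac12\ ,\\
\langle g_{(1)},\sqrt Vg_{(1)}\rangle_C&=3\int_0^1dy\,\frac{1-y^3}{\sqrt{1+y^3}}=2.1232\ldots\ .
\end{align}
The right side of (\ref{lemma}) is
\begin{equation}
\frac1{12}\int_0^1dy\,\frac{(1-y^3)^2(1-y^3/2)^2}{(1+y^3)^{5/2}}<\frac1{12}\int_0^1dy\,(1-y^3)^2=\frac3{56}\ .
\end{equation}
For $H_C\ge\frac92$ and $b\ge\pi/3$ we also have
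\begin{equation}\label{finiteb}
0\le\sqrt{H_C}-\Lambda\le2\sqrt{H_C}\,e^{-2b\sqrt{H_C}}<0.05\ .
\end{equation}
Thus $2.098<\langle g_{(1)},\Lambda g_{(1)}\rangle_C<2.177$, and $0.586<c<0.677$.

\medskip\noindent\textbf{The constant $w_{31}$.} Keep the same $V$, and put $D=\sqrt{H_C}-\sqrt V\ge0$. Direct integration gives $\langle g_{(3)},H_Cg_{(3)}\rangle_C=49/40$ and
\begin{align}
\|g_{(3)}\|^2&=2\int_0^1dy\,\frac{y^7(1-y^7)^2}{1-y^6}=0.12719\ldots\ ,\\
\langle g_{(3)},\sqrt Vg_{(1)}\rangle_C&=3\int_0^1dy\,\frac{y^3(1-y^7)}{\sqrt{1+y^3}}\in(0.395,\,0.402)\ .
\end{align}
By the Cauchy-Schwarz inequality,
\begin{equation}
\langle g_{(3)},Dg_{(3)}\rangle_C\le\sqrt{\tfrac{49}{40}}\,\|g_{(3)}\|-\sqrt{\tfrac92}\,\|g_{(3)}\|^2<\tfrac18\ .
\end{equation}
Applying it again, $|\langle g_{(3)},Dg_{(1)}\rangle_C|<(\frac18\cdot\frac3{56})^{1/2}<0.082$. By (\ref{finiteb}), replacing $\sqrt{H_C}$ with $\Lambda$ changes the matrix element by less than $0.013$. Hence $0.30<\langle g_{(3)},\Lambda g_{(1)}\rangle_C<0.50$, and (\ref{w31}) gives (\ref{chi31}).

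\medskip\noindent\textbf{The constant $w_{22}$.} The function $\phi=u^{-3}$ gives $H_L\ge18u+9u^{-2}\ge27$. The function $\phi=\sqrt u/(5u^3-2)$ gives $H_S\ge\frac54u+\frac14u^{-2}\ge\frac32$, and $H_T\ge H_S$. For the upper bound on $w_{22}$ we use the published lowest eigenvalue of $H_S$, which is $7.30834/4$ in our units \cite{BMT,BPR}. This is the only numerical input taken from the literature.

By (\ref{Gamma}), $\Gamma$ is decreasing and convex. For $H\ge h_0>0$, Jensen's inequality therefore gives
\begin{equation}\label{jensen}
\|s\|^2\,\Gamma\Big(\frac{\langle s,Hs\rangle}{\|s\|^2}\Big)\le\langle s,\Gamma(H)s\rangle\le\|s\|^2\,\Gamma(h_0)\ .
\end{equation}
For $X=L$ we have $\|s_L\|^2=1/5$ and $\langle s_L,H_Ls_L\rangle=93/16$. This tower then contributes between $0.075$ and $0.078$ to (\ref{w22}).

For $X=S$ let $e_r=u^{r-1}(2r-3q)$, which is $J_S/u$ for $E=u^r$ and $\Pi=\frac25ru^r$. Integrating (\ref{sumrule}) gives, for $r+r'<0$,
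\begin{equation}
\langle e_r,e_{r'}\rangle=14-\frac{9+4rr'}{r+r'}\ .
\end{equation}
Now $s_S=-e_{-5/2}$, and differentiation gives $H_Se_{-5/2}=-\frac73e_{-3/2}+\frac{49}{12}e_{-9/2}$. It follows that $\|s_S\|^2=104/5$ and $\langle s_S,H_Ss_S\rangle=42$. By (\ref{jensen}) this tower contributes between $2.6325\,\Gamma(105/52)$ and $2.6325\,\Gamma(1.827)$, with $\Gamma$ the function (\ref{Gamma}). Adding the two towers gives (\ref{chi22}).

\end{document}
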